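\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ad}{\operatorname{ad}}
\newtheorem{theor}{Theorem}[section]
\newtheorem{coro}[theor]{Corollary}
\newtheorem{lema}[theor]{Lemma}
\newtheorem{rema}{Remark}
\newtheorem{defi}{Definition}[section]

\title{Quadratic symplectic Lie algebras and $T^*$-extensions\\ over arbitrary fields of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bajo, Benayadi and Medina proved that a quadratic symplectic Lie algebra over an algebraically closed field of characteristic zero is a $T^*$-extension compatible with its symplectic form. We show that, over any field of characteristic zero, this becomes true after adding a canonical abelian summand of least possible dimension. The summand vanishes if and only if the two bilinear forms have a common lagrangian subspace. The original theorem holds exactly over the fields with no extension of even degree, and over any other field it fails even for hyperbolic scalar products. Over an algebraically closed field the cocycle of the extension can always be taken to be zero up to dimension 10, but not in any greater even dimension. Finally, the existence of special symplectic Manin decompositions characterizes algebraically closed fields.
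\end{abstract}

\section*{Introduction}

On a connected Lie group, a bi-invariant pseudo-Riemannian metric and a left-invariant symplectic form are encoded by an invariant scalar product on the Lie algebra and an invertible skew-symmetric derivation. The basic structure theory of these {\it quadratic symplectic Lie algebras} is due to Bajo, Benayadi and Medina \cite{BBM}. For an algebraically closed field of characteristic zero they proved that each of them is a $T^*$-extension $T^*_\theta\fa$, in the sense of Bordemann \cite{Bor}, where $\fa$ has an invertible derivation which annihilates the cohomology class of $\theta$ \cite[Theorem 2.3]{BBM}. They also proved that each of them has a Manin decomposition adapted to the symplectic form, and that in the complex case one may take $\theta=0$ up to dimension 8.

These results leave out the real field, from which the problem comes. The obstruction noted in \cite{BBM} is that the scalar product of a $T^*$-extension is always hyperbolic. Later, Fischer \cite{Fis} described real quadratic symplectic Lie algebras by means of the quadratic extensions of Kath and Olbrich \cite{KO}, and classified those of dimension less than 10. Arsie and Valencia \cite{AV} have extended the constructions of \cite{BBM} to Poisson and Jacobi structures which preserve a given isotropic ideal. Here we are concerned with the existence of suitable ideals. We determine which algebras and which fields satisfy the theorem of \cite{BBM}, and in which dimensions its cocycle is needed.

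In section 2 we remove the hypothesis of algebraic closure. The two bilinear forms of $\fg$, regardless of the bracket, determine an abelian quadratic symplectic Lie algebra which we call the core. We prove that the sum of $\fg$ and the opposite of its core is always a $T^*$-extension of the required kind, and that no smaller summand will do (Theorem \ref{main}). Thus $\fg$ has an ideal which is lagrangian for both forms as soon as it has such a subspace. Over $\R$ this is decided by finitely many signatures.

One might expect that a hyperbolic scalar product is enough if the symplectic form is allowed to change. In section 3 we disprove this with a real example of signature $(10,10)$. The same construction shows that \cite[Theorem 2.3]{BBM} is valid over $\K$ if and only if all finite extensions of $\K$ have odd degree (Theorem \ref{fields}).

Section 4 deals with the cocycle. We extend the classification of \cite{BBM} to dimension 10, where all the algebras are still trivial $T^*$-extensions, and we show that this fails in every even dimension from 12 on (Theorems \ref{ten} and \ref{twelve}). Kath \cite{Kath} has classified all real nilpotent quadratic Lie algebras of dimension at most 10, so the algebras of our list are not new as quadratic Lie algebras; our proof does not use her classification. In section 5 we show that the theorem on Manin decompositions holds only over algebraically closed fields.

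\section{Definitions and basic tools}

The field $\K$ has characteristic zero, $\overline{\K}$ is an algebraic closure, and all Lie algebras have finite dimension.

\begin{defi}{\rm A {\it quadratic symplectic Lie algebra} $(\fg,B,\omega)$ is a Lie algebra with a non-degenerate invariant symmetric bilinear form $B$ and a non-degenerate scalar 2-cocycle $\omega$.}
\end{defi}

The formula $\omega(x,y)=B(Dx,y)$ identifies the symplectic forms on $(\fg,B)$ with its invertible skew-symmetric derivations $D$ \cite[Lemma 1.1]{BBM}. A Lie algebra with an invertible derivation is nilpotent \cite{Jac}. Orthogonals will be taken with respect to $B$. A subspace $I$ is {\it isotropic} if $I\subset I^\perp$, {\it lagrangian} if $I=I^\perp$ and {\it stable} if $DI\subset I$. The form $B$ is {\it hyperbolic} if it has a lagrangian subspace. Note that a lagrangian subspace is stable if and only if $\omega$ vanishes on it.

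Given a Lie algebra $\fa$ and $\theta\in Z^3(\fa,\K)$, the quadratic Lie algebra $T^*_\theta\fa$ of \cite{Bor} is the space $\fa\oplus\fa^*$ with
$$[x+f,y+h]=[x,y]_\fa+\theta(x,y,\cdot)+f\circ\ad y-h\circ\ad x,\qquad B(x+f,y+h)=f(y)+h(x).$$
Suppose that an invertible derivation $\delta$ of $\fa$ and a form $F\in\Lambda^2\fa^*$ satisfy
\begin{equation}\label{cob}
\theta(\delta x,y,z)+\theta(x,\delta y,z)+\theta(x,y,\delta z)=dF(x,y,z),
\end{equation}
where $dF(x,y,z)=-F([x,y],z)-F([y,z],x)-F([z,x],y)$. Then
\begin{equation}\label{der}
D(x+f)=\delta x-F(x,\cdot)-f\circ\delta
\end{equation}
is an invertible skew-symmetric derivation of $T^*_\theta\fa$ \cite[Proposition 2.2]{BBM}.

\begin{defi}{\rm A quadratic symplectic Lie algebra is a {\it symplectic $T^*$-extension of $\fa$} if it is isomorphic to one obtained in this way, by a map preserving both forms.}
\end{defi}

The next lemma is contained in the proof of \cite[Theorem 2.3]{BBM}.

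\begin{lema}\label{recog}
$(\fg,B,\omega)$ is a symplectic $T^*$-extension if and only if it has a stable lagrangian ideal $I$. One may then take $\fa=\fg/I$.
\end{lema}
\dem In a symplectic $T^*$-extension, $\fa^*$ is such an ideal. Conversely, $I$ is abelian because $B([I,I],\fg)=B(I,[I,\fg])=0$. Identify an isotropic complement of $I$ with $\fa=\fg/I$, and $I$ with $\fa^*$. By invariance the bracket is that of $T^*_\theta\fa$, where $\theta(x,y,z)=B([x,y],z)$, and the Jacobi identity gives $d\theta=0$. Since $D$ is skew-symmetric and preserves $I$, it has the form (\ref{der}), where $\delta$ is the derivation induced on $\fg/I$. The derivation identity on the complement gives (\ref{cob}).\qed

For computations we use the usual description of a quadratic Lie algebra by a trivector (see, for instance, \cite{PU}). Extend $B$ to $\Lambda\fg$ by determinants and define $\gamma\in\Lambda^3\fg$ by $B(\gamma,x\wedge y\wedge z)=B([x,y],z)$.

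\medskip
\noindent{\bf Notation } Exterior products are often written by juxtaposition, and endomorphisms act on tensors as derivations. A {\it hyperbolic basis} consists of mutually orthogonal pairs $x,x'$ of isotropic vectors with $B(x,x')=1$; we put $x''=x$. Thus a monomial $uvw$ of $\gamma$ contributes $w$ to $[u',v']$. We denote by $\partial_x$ the contraction with the coordinate function of a basis vector $x$.

\medskip
We shall use the following standard facts.
\begin{enumerate}
\item[(a)] A trivector $\gamma$ defines a Lie bracket if and only if
\begin{equation}\label{jac}
\sum_{\{x,x'\}}\partial_x\gamma\wedge\partial_{x'}\gamma=0 .
\end{equation}
A skew-symmetric endomorphism $X$ is a derivation if and only if $X\gamma=0$.
\item[(b)] The {\it support} of $\gamma$, that is, the least subspace $N$ with $\gamma\in\Lambda^3N$, is $[\fg,\fg]$. Its orthogonal is the centre. A subspace $N$ with $\gamma\in\Lambda^3N$ is the support if and only if the $\partial_x\gamma$, for $x$ in a basis of $N$, are linearly independent. This holds if each of these $x$ occurs in $\gamma$ and no two monomials have two common factors.
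\item[(c)] If a multivector, or an element of a tensor product of two spaces on which $X$ acts, is an eigenvector of $X$, then $X$ preserves its support (in each factor).
\item[(d)] $(\fg,B)$ is a {\it trivial} $T^*$-extension $T^*_0\fa$ if and only if it is the sum of two lagrangian subspaces $\fa$ and $\fa^*$ with $\gamma\in\Lambda^2\fa^*\wedge\fa$.
\end{enumerate}

\section{Symplectic $T^*$-extensions and the notion of core}

The following lemma involves only the forms $B$ and $\omega$. It is an instance of the uniqueness of the anisotropic representative of a Witt class \cite{QSS}.

\begin{lema}\label{witt}
Let $I$ be maximal among the stable isotropic subspaces of $\fg$. Up to isomorphism, the space $C=I^\perp/I$ with its two induced forms does not depend on $I$. It is an orthogonal sum of irreducible $\K[D]$-modules whose minimal polynomials are polynomials in $t^2$.
\end{lema}
\dem Let $J$ be another such subspace. Since $I+(J\cap I^\perp)$ is stable and isotropic, we have $J\cap I^\perp=I\cap J$, and by symmetry this equals $I\cap J^\perp$. Taking orthogonals gives $J^\perp+I=I^\perp+J$. Hence $I^\perp\cap J^\perp$ maps onto both $I^\perp/I$ and $J^\perp/J$, with kernel $I\cap J$ in each case. This proves the first assertion.

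The space $C$ has no non-zero stable isotropic subspace, so every stable $W\subset C$ satisfies $W\cap W^\perp=0$. Hence $C$ is an orthogonal sum of irreducible modules. By skew-symmetry, the minimal polynomial $m$ of each summand satisfies $m(-t)=\pm m(t)$. The sign is $+$ because $m(0)\ne0$.\qed

\begin{defi}{\rm We call $C$, regarded as an abelian quadratic symplectic Lie algebra, the {\it core} of $(\fg,B,\omega)$. We write $C^-$ for the same algebra with both forms multiplied by $-1$.}
\end{defi}

The use of a maximal isotropic ideal in the next proof goes back to \cite{Bor}.

\begin{theor}\label{main}
Let $(\fg,B,\omega)$ be a quadratic symplectic Lie algebra over $\K$ with core $C$, and let $I$ be maximal among its stable isotropic ideals.
\begin{enumerate}
\item[(i)] $I$ is maximal among the stable isotropic subspaces, and $[\fg,I^\perp]\subset I$.
\item[(ii)] The orthogonal sum $\fg\oplus C^-$ is a symplectic $T^*$-extension of $\fg/I$.
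\item[(iii)] For a quadratic symplectic Lie algebra $\fh$, the orthogonal sum $\fg\oplus\fh$ is a symplectic $T^*$-extension if and only if the core of $\fh$ is isomorphic to $C^-$. In particular, $C^-$ is the unique such $\fh$ of least dimension.
\end{enumerate}
\end{theor}
\dem The space $M=I^\perp/I$ is a module over the semidirect sum $\K D\ltimes\fg$, and by the choice of $I$ it has no non-zero isotropic submodule. The subspaces $\fg M$ and $M^\fg=\{v:\fg v=0\}=(\fg M)^\perp$ are submodules. Their intersection is isotropic, hence zero. But $\fg$ acts by nilpotent maps, so by Engel's theorem every non-zero submodule meets $M^\fg$. Therefore $\fg M=0$. Every stable subspace of $M$ is then a submodule, and (i) follows.

We may thus identify $C$ with $M$. Put
$$J=\{(x,\,x+I):x\in I^\perp\}\subset\fg\oplus C^-.$$
This subspace is stable and isotropic, and its dimension is $\frac12(\dim\fg+\dim C)$. It is an ideal because $[\fg,I^\perp]\subset I$. The map $\fg\to(\fg\oplus C^-)/J$ is onto with kernel $I$, so Lemma \ref{recog} gives (ii).

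By (i) and Lemma \ref{recog}, an algebra is a symplectic $T^*$-extension exactly when its core is zero. If $C'$ is the core of $\fh$, then $\fg\oplus\fh$ and $C\oplus C'$ have the same core. A stable lagrangian subspace of $C\oplus C'$ meets both summands trivially, so it is the graph of an isomorphism $C^-\to C'$. Conversely, every such graph is stable and lagrangian. This proves (iii).\qed

\begin{coro}\label{crit}
$(\fg,B,\omega)$ is a symplectic $T^*$-extension if and only if $B$ and $\omega$ vanish on a common vector subspace of dimension $\frac12\dim\fg$. This is the case whenever no irreducible factor of the characteristic polynomial of $D$ is a polynomial in $t^2$.
\end{coro}
\dem Both conditions in the first sentence mean that $C=0$. The second sentence follows from Lemma \ref{witt}.\qed

For algebraically closed $\K$ we recover \cite[Theorem 2.3]{BBM}. In the real case the core is given by signatures.

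\begin{coro}\label{real}
Let $\K=\R$. For $s>0$ let $(p_s,q_s)$ be the signature of $B$ on $\fg_s=\ker(D^2+s^2)^{\dim\fg}$. Then $\dim C=\sum_s|p_s-q_s|$. In particular, $(\fg,B,\omega)$ is a symplectic $T^*$-extension if and only if $p_s=q_s$ for all $s$.
\end{coro}
\dem Each $\fg_s$ is non-degenerate. By Lemma \ref{witt}, $C$ is the sum of subspaces $C_s$ on which $D^2=-s^2$. If $I_s=I\cap\fg_s$, then $C_s=(I_s^\perp\cap\fg_s)/I_s$ has signature $(p_s-\dim I_s,q_s-\dim I_s)$. An isotropic vector $v\in C_s$ spans, together with $Dv$, a stable isotropic subspace. Hence $C_s$ is definite.\qed

\begin{rema}{\rm The proofs of Theorem \ref{main} and Corollary \ref{crit} are valid over any field of characteristic different from 2, provided that $\fg$ is assumed to be nilpotent.}
\end{rema}

\section{Fields over which the $T^*$-extension theorem holds}

The statement of \cite[Theorem 2.3]{BBM} asks only that {\it some} symplectic form make $(\fg,B)$ a symplectic $T^*$-extension. To contradict it we need an algebra all of whose skew-symmetric derivations are under control.

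\medskip
\noindent{\bf Example 1 } Let $\E$ be a field of characteristic zero. Let $Z$ be the 8-dimensional space with basis $e,f,z_{\pm1},z_{\pm2},u_{\pm1}$. Let $A$ have the basis $a_{\pm1},a_{\pm2}$, with non-zero products $B(a_1,a_{-1})=1$ and $B(a_2,a_{-2})=-1$. On the orthogonal sum $\fh_\E$ of $A$ and the hyperbolic space $Z\oplus Z^*$ consider
$$\gamma=\sum_{k=\pm1,\pm2}e\,a_k\,z_{-k}+\varphi,\qquad
\varphi=\sum_{k=\pm1}\bigl(f\,z_{-k}\,u_k+z_k\,z_{-2k}\,u_k\bigr).$$
Only the pairs of vectors of $A$ can contribute to (\ref{jac}), and their terms contain $e$ twice. So $\fh_\E$ is a quadratic Lie algebra of dimension 20. By (b), its derived ideal is $N=Z\oplus A$ and its centre is $Z$.

\begin{lema}\label{rigid}
For every skew-symmetric derivation $X$ of $\fh_\E$ there is $\lambda\in\E$ such that $Xa_k\equiv k\lambda a_k \pmod Z$ for $k=\pm1,\pm2$.
\end{lema}
\dem We use (c) repeatedly. Let $Y$ be the span of the $z_k$. The map $X$ preserves $Z$ and $N$. Reducing $X\gamma=0$ modulo $\Lambda^3Z$, we see that $X$ annihilates $\sum a_k\otimes ez_{-k}\in(N/Z)\otimes\Lambda^2Z$. Hence it preserves $e\wedge Y$, and also the line $\E e$ of vectors whose product with $e\wedge Y$ is zero. Write $Xe=\tau e$. From now on we work in $\bar Z=Z/\E e$. There $X$ preserves $Y$ and annihilates $\varphi$, and
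$$T=\sum a_k\otimes z_{-k}\in(N/Z)\otimes Y$$
is an eigenvector with eigenvalue $-\tau$.

Modulo $\Lambda^2Y\wedge\bar Z$, the trivector $\varphi$ becomes $-\sum_{k=\pm1}z_{-k}\otimes fu_k\in Y\otimes\Lambda^2(\bar Z/Y)$. So $X$ preserves $\langle z_1,z_{-1}\rangle$. Reducing $T$ modulo this plane shows that $X$ preserves $\langle a_2,a_{-2}\rangle\subset N/Z$, and therefore also its orthogonal $\langle a_1,a_{-1}\rangle$. By skew-symmetry, $Xa_k=\lambda_ka_k$ in $N/Z$, with $\lambda_{-k}=-\lambda_k$. The equation $XT=-\tau T$ now gives $Xz_k=(\lambda_k-\tau)z_k$ in $\bar Z$.

Let $\kappa$ and $\nu_k$ be the diagonal entries of $X$ on $\bar Z$ corresponding to $f$ and $u_k$. No two monomials of $\varphi$ have two common factors, so the coefficient of each of them in $X\varphi$ is the sum of three diagonal entries. Thus
$$\kappa-\lambda_k-\tau+\nu_k=0,\qquad \lambda_k-\lambda_{2k}-2\tau+\nu_k=0\qquad(k=\pm1).$$
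It follows that $2\lambda_k-\lambda_{2k}=\kappa+\tau$. The left side changes sign with $k$, so $\lambda_2=2\lambda_1$.\qed

\begin{theor}\label{fields}
The following conditions on $\K$ are equivalent.
\begin{enumerate}
\item[(i)] Every finite extension of $\K$ has odd degree.
\item[(ii)] Every quadratic symplectic Lie algebra over $\K$ is a symplectic $T^*$-extension.
\item[(iii)] If a quadratic Lie algebra over $\K$ with hyperbolic scalar product admits a symplectic form, then it admits one for which it is a symplectic $T^*$-extension.
\end{enumerate}
If $\K$ has a quadratic extension, in particular if $\K=\R$, then (iii) fails in dimension 20.
\end{theor}
\dem Corollary \ref{crit} shows that (i) implies (ii), and (ii) clearly implies (iii). Suppose that (i) fails. Then $\K$ has a Galois extension of even degree. A Sylow 2-subgroup of its Galois group and a subgroup of index 2 in it give fields
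$$\K\subset\F\subset\E=\F(\sqrt d),\qquad [\F:\K]\mbox{ odd},\qquad[\E:\F]=2 .$$
If $\K$ has a quadratic extension we take $\F=\K$.

Extend the conjugation of $\E/\F$ to the semilinear involution of $\fh_\E$ which fixes $e,f$, changes the sign of all indices, and acts in the same way on the dual basis of $Z^*$. It is compatible with $B$ and fixes $\gamma$, so its fixed points form a quadratic Lie algebra $\fh$ over $\F$. The scalar product of $\fh$ is hyperbolic, since on the fixed points of $A$ its quadratic form is $2x\bar x-2y\bar y$, with $x,y\in\E$. Assign to $a_k,e,f,z_k,u_k$ the eigenvalues
$$k\sqrt d,\qquad 1,\qquad -1,\qquad k\sqrt d-1,\qquad k\sqrt d+2,$$
and the opposite ones to the dual basis of $Z^*$. This map annihilates $\gamma$ and commutes with the involution, so it defines an invertible skew-symmetric derivation of $\fh$. Let $\fg$ be $\fh$ regarded as a Lie algebra over $\K$, with the form ${\rm Tr}_{\F/\K}\circ B$. This form is hyperbolic, and $\fg$ admits a symplectic form. We keep the letters $N$ and $Z$ for the derived ideal and the centre of $\fg$.

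Let $D$ be any invertible skew-symmetric derivation of $\fg$. We first compare it with an $\F$-linear one. The algebra $\fg\otimes_\K\overline\K$ is the orthogonal sum of ideals $\fh_\sigma$, indexed by the $\K$-embeddings of $\F$ in $\overline\K$. For $x\in\fh_\sigma$ and $y\in\fh_\rho$ with $\sigma\ne\rho$, the two terms of $[Dx,y]+[x,Dy]=0$ lie in different summands, so both vanish. Hence the off-diagonal blocks of $D$ take values in the centre. The block diagonal part $D_1$ of $D$ is a skew-symmetric derivation. It is Galois invariant and commutes with $\F$, so it is an $\F$-linear derivation of $\fh$. It is skew-symmetric for $B$ because the trace form of $\F/\K$ is non-degenerate.

Now $D$ and $D_1$ agree on $N/Z$. Apply Lemma \ref{rigid} to $D_1$. Since $D_1$ commutes with the involution, we have $\lambda=c\sqrt d$ with $c\in\F$, and $c\neq0$ because $D$ is invertible. The characteristic polynomial of $D$ on $N/Z$ over $\K$ is therefore
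$${\rm N}_{\F/\K}(t^2-\lambda^2)\cdot{\rm N}_{\F/\K}(t^2-4\lambda^2).$$
Let $m$ be the minimal polynomial of $\lambda$ over $\K$. Since $\lambda^2\in\F$ and $\lambda\notin\F$, it is a polynomial in $t^2$, and the first factor is $m$ raised to the odd power $[\F:\K(\lambda^2)]$. The second factor is a power of the irreducible polynomial $2^{\deg m}m(t/2)$, whose constant term differs from that of $m$. So $m$ has odd multiplicity on $N/Z$.

If $I$ is a stable isotropic subspace, then $\fg/I^\perp$ is dual to $I$. As $m(-t)=m(t)$, the polynomial $m$ has the same multiplicity on these two spaces. Hence its multiplicities on $\fg$ and on $I^\perp/I$ have the same parity. Taking $I=Z$ shows that they are odd. Thus no stable subspace is lagrangian, and (iii) fails.\qed

\begin{rema}{\rm
Condition (i) is weaker than algebraic closure; it holds for $\bigcup_n{\mathbb C}((t^{1/2^n}))$. Note also that in the algebra just constructed $[\fg,N]\subset Z$, so the inverse image of a lagrangian subspace of $N/Z$ is a lagrangian ideal. Thus $(\fg,B)$ is a $T^*$-extension and admits symplectic forms, but the two structures are never compatible. We do not know whether 20 is the least dimension in which this happens over $\R$.}
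\end{rema}

\section{Classification up to dimension 10 and necessity of the cocycle}

Consider the Lie algebras $\fa_1,\dots,\fa_7$ of the following table, where $ij{:}k$ stands for $[x_i,x_j]=x_k$. By (d), the trivector of the third column, written in a hyperbolic basis, defines $T^*_0\fa_i$. The last column gives the basis $x_1,x_2,\dots$ of the subalgebra $\fa_i$.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l}
 & brackets & $\gamma$ & $x_1,x_2,\dots$\\ \hline
$\fa_1$ & 12:3 & $z_1z_2z_3$ & $z_1',z_2',z_3$\\
$\fa_2$ & 12:3, 13:4 & $bpq+b'pr$ & $p',q',b,-r$\\
$\fa_3$ & 12:5, 34:5 & $(z_1z_2+z_3z_4)z_5$ & $z_1',z_2',z_3',z_4',z_5$\\
$\fa_4$ & 12:3, 13:5, 24:5 & $bpq+b'pr+qrs$ & $p',q',b,s',-r$\\
$\fa_5$ & 12:3, 13:4, 23:5 & $b(ps+qr)+b'pr$ & $p',r',b',-s,q$\\
$\fa_6$ & 12:3, 13:4, 14:5 & $z(uv+y_1u'+y_2v')$ & $z',y_1',u',v,-y_2$\\
$\fa_7$ & 12:3, 13:4, 14:5, 23:5 & $z(uv+y_1u'+y_2v')+y_1y_2u$ & $z',y_1',u',v,-y_2$
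\end{tabular}
\end{center}

Each $\fa_i$ has a positive grading, hence an invertible derivation. So each $T^*_0\fa_i$ admits a symplectic form.

\begin{theor}\label{ten}
Let $\K$ be algebraically closed. A quadratic Lie algebra of dimension at most 10 which admits a symplectic form is isometrically isomorphic to exactly one of the trivial $T^*$-extensions $T^*_0\K^n$ and $T^*_0(\fa_i\oplus\K^n)$, $1\le i\le7$. In particular, there are exactly eight such algebras of dimension 10.
\end{theor}
\dem Replacing $D$ by its semisimple part, we may suppose that it is diagonalizable. We call its eigenvalues {\it weights}. Then $\gamma$ has weight zero, and no non-zero vector of $\fg$ does.

A stable complement of ${\mathfrak z}(\fg)\cap[\fg,\fg]$ in the centre ${\mathfrak z}(\fg)$ is non-degenerate and of even dimension. It splits off as a summand $T^*_0\K^n$. We may therefore assume that $\fg\neq0$ and that the centre $Z$ is contained in $N=[\fg,\fg]=Z^\perp$. Write $N=Z\oplus A$ with $A$ stable, and put $m=\dim Z=\dim\fg/N$. Then $m\ge2$ by nilpotency, $\dim A$ is even and $2m+\dim A\le10$. Decompose
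$$\gamma=\gamma_0+\gamma_1+\gamma_2+\gamma_3,\qquad\gamma_k\in\Lambda^kZ\wedge\Lambda^{3-k}A .$$
By Witt's theorem, every linear automorphism of $N$ preserving $B$ extends to an isometry of $\fg$. So we are free to change the basis of $Z$ and to add vectors of $Z$ to the basis vectors of $A$. Recall that the support of $\gamma$ is the whole of $N$.

\medskip
\noindent{\it Case $\dim A=0$.} A non-zero trivector in at most five variables is equivalent to $z_1z_2z_3$ or to $(z_1z_2+z_3z_4)z_5$, by duality with the bivectors in five variables. This gives $\fa_1$ and $\fa_3$.

\medskip
\noindent{\it Case $\dim A=2$.} Here $m\le4$. Let $b,b'$ be a hyperbolic basis of $A$, with weights $\pm\beta$. Since $bb'$ has weight zero, $\gamma_1=0$. Thus $\gamma=b\eta+b'\xi+\gamma_3$, where $\eta,\xi\in\Lambda^2Z$ are independent by (b), and $\eta\xi=0$ by (\ref{jac}). Adding vectors of $Z$ to $b$ and $b'$ changes $\gamma_3$ by an arbitrary element of $Z\eta+Z\xi$.

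If $\eta$ and $\xi$ are decomposable, then $\eta=pq$ and $\xi=pr$ with $p,q,r$ independent. For $m=3$ we can remove $\gamma_3$, and we get $\fa_2$. For $m=4$ we complete $p,q,r$ to a basis by a vector $s$ and reduce $\gamma_3$ to a multiple of $qrs$. This multiple is not zero, by (b), and we get $\fa_4$.

Otherwise $m=4$ and, exchanging $b$ and $b'$ if necessary, $\eta\eta\ne0$. Then $\Lambda^4Z$ has weight $-2\beta$, so $\xi\xi=0$, and we write $\xi=pr$. From $\eta\xi=0$ and $\eta\eta\neq0$ we obtain $\eta=ps+qr$ for a basis $p,q,r,s$ of $Z$. Since $Z\eta=\Lambda^3Z$, we can remove $\gamma_3$, and we get $\fa_5$.

\medskip
\noindent{\it Case $\dim A=4$.} Here $m\le3$. Let $u,u',v,v'$ be a hyperbolic basis of $A$, with weights $\alpha,-\alpha,\beta,-\beta$. The weights force $\gamma_0=0$ and
$$\gamma_1=\zeta_1uv+\zeta_2uv'+\zeta_3u'v'+\zeta_4u'v,\qquad\zeta_i\in Z .$$
The coefficients of $uu'$ and $vv'$ in (\ref{jac}) give $\zeta_1\zeta_3\pm\zeta_2\zeta_4=0$, so $\zeta_1\zeta_3=\zeta_2\zeta_4=0$. In each of these products the two factors have opposite weights, so one of them vanishes. After renaming the basis of $A$, we have $\gamma_1=zuv+wuv'$, where $w=0$ if $z=0$. Write $\gamma_2=u\eta_1+v\eta_2+u'\eta_3+v'\eta_4$. The coefficients of $v$, $v'$ and $u$ in (\ref{jac}) give
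$$z\eta_3=0,\qquad w\eta_3=0,\qquad z\eta_4+w\eta_2=0 .$$

If $z=0$, the four $\eta_i$ are independent by (b), which is impossible since $\dim\Lambda^2Z\le3$. So $z\neq0$. If $w\ne0$, then $z$ and $w$ have the distinct weights $-\alpha\mp\beta$, and $\eta_3$ is a multiple of $zw$. But $zw$ has weight $-2\alpha$ and $\eta_3$ has weight $\alpha$. Hence $\partial_{u'}\gamma=\eta_3=0$, contrary to (b).

Thus $w=0$, and $\eta_3,\eta_4$ are independent and divisible by $z$. We write $\eta_3=zy_1$ and $\eta_4=zy_2$, where $z,y_1,y_2$ is a basis of $Z$ with weights $-\alpha-\beta$, $2\alpha+\beta$, $\alpha+2\beta$. The weight $2(\alpha+\beta)$ of $\Lambda^3Z$ is not zero, so $\gamma_3=0$. Adding to $u$ and $v$ suitable vectors of $\langle y_1,y_2\rangle$, of weights $\alpha$ and $\beta$, we absorb into $zuv$ the terms of $u\eta_1+v\eta_2$ which contain $z$. We arrive at
$$\gamma=z(uv+y_1u'+y_2v')+y_1y_2(c_1u+c_2v).$$
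If $c_1\ne0$ then $4\alpha+3\beta=0$, and if $c_2\ne0$ then $3\alpha+4\beta=0$. Hence $c_1c_2=0$. The substitution $u\leftrightarrow v$, $u'\leftrightarrow v'$, $y_1\leftrightarrow-y_2$, $z\mapsto-z$ preserves the first summand, so we may suppose $c_2=0$. Multiplication of $u,u',v,v',z,y_1,y_2$ by $k,k^{-1},l,l^{-1},(kl)^{-1},k^2l,kl^2$ also preserves it, and multiplies $c_1$ by $k^4l^3$. So we may take $c_1\in\{0,1\}$, which gives $\fa_6$ and $\fa_7$.

\medskip
\noindent{\it Case $\dim A=6$.} We show that this case does not occur. Here $m=2$, so $\fg$ is generated by two vectors $x,y$, of weights $\sigma,\tau$. The maps $X=\ad x$ and $Y=\ad y$ commute on $M=N/([N,N]+Z)$. As a $\K[X,Y]$-module, $M$ is generated by the class $a$ of $[x,y]$, of weight $\sigma+\tau$. The quadratic symplectic Lie algebra $N/Z$ has dimension 6. By the previous cases, it is either $T^*_0\fa_1$ or abelian.

In the first case $\dim M=3$, and the weights of $M$ add up to zero because $D$ annihilates $z_1z_2z_3$. Now $M$ has a basis given by a set of monomials closed under division, that is, one of
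$$\{a,Xa,Ya\},\qquad\{a,Xa,X^2a\},\qquad\{a,Ya,Y^2a\}.$$
The sums of the weights are $4(\sigma+\tau)$, $3(2\sigma+\tau)$ and $3(\sigma+2\tau)$. Each is a non-zero multiple of a weight of $M$, a contradiction.

In the second case $M=N/Z$. Put $\phi(i,j)=B(X^iY^ja,a)$. If $\phi(i,j)\ne0$, then $i+j$ is even, by skew-symmetry of $X$ and $Y$, and $(i+2)\sigma+(j+2)\tau=0$. These pairs form a finite non-empty subset of a half-line starting at $(-2,-2)$. So one of them, say $(i,j)$, is the greatest in both coordinates. If $k>i$ or $l>j$, the vector $X^kY^la$ is orthogonal to $M$ and therefore zero. The remaining vectors $X^kY^la$ are independent, because the matrix
$$B(X^kY^la,\,X^{i-k'}Y^{j-l'}a)=\pm\phi(i+k-k',\,j+l-l')$$
is triangular with non-zero diagonal. Thus $6=(i+1)(j+1)$. This is impossible, as the two factors have the same parity.

\medskip
It remains to distinguish the algebras. The dimensions of $\fg$, of $[\fg,\fg]$ and of ${\mathfrak z}(\fg)\cap[\fg,\fg]$ separate all cases except $\fa_4$ from $\fa_5$ and $\fa_6$ from $\fa_7$. For the first pair, the class of $\gamma$ modulo $\Lambda^3Z$ determines the plane $\langle\eta,\xi\rangle$, which contains a bivector of rank 4 only for $\fa_5$. For the second pair, the class of $\gamma$ in $Z\otimes\Lambda^2(N/Z)$ determines the line $\K z$, and $z\gamma=0$ only for $\fa_6$. These invariants depend only on $\gamma$ and on the restriction of $B$ to its support, so abelian summands do not affect them.\qed

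The bound 10 cannot be improved.

\begin{theor}\label{twelve}
For every $\K$ and every even $n\ge12$ there is a quadratic symplectic Lie algebra of dimension $n$, with no non-zero abelian direct summand, which is not isometrically isomorphic to a trivial $T^*$-extension.
\end{theor}
\dem For $n=12$ let $Z$ have the basis $p,q,r,s,t$ and put $\psi=0$. For $n=12+4k$ add basis vectors $c_1,d_1,\dots,c_k,d_k$ and put $\psi=\sum c_id_i$. For $n=14+4k$ add one more vector $w$ and put $\psi=qw+\sum c_id_i$. On the orthogonal sum $\fg$ of $Z\oplus Z^*$ and a hyperbolic plane $\langle b,b'\rangle$ define
$$\gamma=b\eta+b'\xi+tqs+p\psi,\qquad\eta=ps+qr,\quad\xi=pr .$$
Equation (\ref{jac}) reads $\eta\xi=0$, which holds. By (b), the derived ideal is $N=Z\oplus\langle b,b'\rangle$ and the centre is $Z\subset N$. So there is no abelian summand. The weights
$$\begin{array}{ccccccccc}
p&q&r&s&t&b&w&c_i&d_i\\ \hline
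1&-3&1&-3&6&2&2&1&-2
\end{array}$$
and their opposites on the dual vectors define an invertible skew-symmetric derivation.

Suppose that $\fg=T^*_0\fa$. Let $\pi$ be the skew-symmetric map equal to $1$ on $\fa^*$ and to $-1$ on $\fa$. By (d), $\pi\gamma=\gamma$. Hence $\pi$ preserves $N$ and $Z=N^\perp$. On the hyperbolic plane $N/Z$ it acts by $b\mapsto\varepsilon b$, $b'\mapsto-\varepsilon b'$, with $\varepsilon=\pm1$. Reducing $\pi\gamma=\gamma$ modulo $\Lambda^3Z$, we get
$$\pi\eta=(1-\varepsilon)\eta,\qquad\pi\xi=(1+\varepsilon)\xi .$$
A bivector with eigenvalue 2 has its support in $\fa^*$. If $\varepsilon=-1$, it follows that $p,q,r,s\in\fa^*$. Then $\pi\xi=2\xi$, contrary to the second equation.

So $\varepsilon=1$, and we have $p,r\in\fa^*$ and $\pi\eta=0$. Then $\pi$ preserves $\langle p,q,r,s\rangle$, and its trace there is zero because $\eta\eta\neq0$. Consequently $\pi q\equiv-q$ and $\pi s\equiv-s$ modulo $\langle p,r\rangle$. The image of $\gamma$ in $\Lambda^3(N/\langle p,r\rangle)$ is $tqs\neq0$. It lies in the sum of the eigenspaces of $\pi$ for $-1$ and $-3$, which contradicts $\pi\gamma=\gamma$.\qed

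\section{Manin decompositions and algebraic closure}

\begin{defi}{\rm \cite{BBM}\, $(\fg,B,\omega)$ is a {\it special symplectic Manin algebra} if the vector space $\fg$ is the direct sum of two subalgebras on each of which $B$ and $\omega$ vanish.}
\end{defi}

By Corollary \ref{crit}, such an algebra is a symplectic $T^*$-extension, whatever the field. We now show that the converse requires algebraic closure. A $T^*$-extension which is not a Manin algebra already appears in \cite{Bor}. The example below, in contrast, becomes a special symplectic Manin algebra over $\overline\K$. It rests on a colouring argument of the type used for Schur's theorem on sum-free sets.

\begin{theor}\label{manin}
The following conditions on $\K$ are equivalent.
\begin{enumerate}
\item[(i)] $\K$ is algebraically closed.
\item[(ii)] Every quadratic symplectic Lie algebra over $\K$ is a special symplectic Manin algebra.
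\item[(iii)] Every symplectic $T^*$-extension of an abelian Lie algebra over $\K$ is a special symplectic Manin algebra.
\end{enumerate}
\end{theor}
\dem That (i) implies (ii) is \cite[Proposition 5.6]{BBM}, and (ii) contains (iii). Suppose that $\K\ne\overline\K$. Subtracting from an element of $\overline\K\setminus\K$ the mean of its conjugates, we obtain a non-zero element whose conjugates $\lambda_1,\dots,\lambda_n$ add up to zero. Let $\Sigma$ be the set of non-zero sums of subsets of $\{\lambda_1,\dots,\lambda_n\}$, and put
$$\Omega=\{k\chi:\chi\in\Sigma,\ k\in{\mathbb Z},\ 1\le|k|\le5\}.$$
This finite set is Galois invariant, so $P(t)=\prod_{\chi\in\Omega}(t-\chi)$ lies in $\K[t]$. Let $\fa$ be the abelian Lie algebra $(\K[t]/(P))^{12}$ and let $\delta$ be multiplication by $t$. Then $\delta$ is invertible, and $\fa\otimes\overline\K$ is the sum of its 12-dimensional eigenspaces $V_\chi$, $\chi\in\Omega$.

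By a {\it triple} we mean an unordered triple of elements of $\Omega$ with sum zero, repetitions being allowed. Its three elements cannot all be equal. Let $\mathcal T$ be the space of those $\theta\in\Lambda^3\fa^*$ which satisfy (\ref{cob}) with $F=0$. An element of $\mathcal T\otimes\overline\K$ is given by an arbitrary choice, for each triple, of a form on $V_{\chi_1}\otimes V_{\chi_2}\otimes V_{\chi_3}$, or on $\Lambda^2V_{\chi_1}\otimes V_{\chi_3}$ if $\chi_1=\chi_2$.

Fix a triple and a 6-dimensional subspace $S_\chi\subset V_\chi$ for each of its distinct elements. The vanishing of $\theta$ on $S_{\chi_1}\times S_{\chi_2}\times S_{\chi_3}$ imposes 216 independent linear conditions in the first case, and 90 in the second. The subspaces vary in a product of Grassmannians of dimension 108 and 72 respectively. So the forms which vanish for some triple and some choice of subspaces lie in a proper Zariski closed subset of $\mathcal T\otimes\overline\K$. As $\K$ is infinite, we can choose $\theta\in\mathcal T$ outside it. Let $\fg$ be the corresponding symplectic $T^*$-extension.

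Suppose that $\fg=U_1\oplus U_2$ is a special symplectic Manin decomposition. The $U_i$ are stable, so their images $W_i$ in $\fa$ are invariant under $\delta$, and $\fa=W_1+W_2$. The form $\theta$ vanishes on $W_i$, because $B([U_i,U_i],U_i)=0$. Give $\chi\in\Omega$ the first colour if $W_1\otimes\overline\K$ meets $V_\chi$ in dimension at least 6. Otherwise $W_2\otimes\overline\K$ does so, and we give $\chi$ the second colour. This colouring is Galois invariant. By the choice of $\theta$, no triple is monochromatic.

We claim that $\chi$ and $-\chi$ have different colours for every $\chi\in\Sigma$. Suppose that both are red, the other colour being blue. The triples $\pm(\chi,\chi,-2\chi)$ make $\pm2\chi$ blue, and in the same way $\pm4\chi$ are red. Then $(\chi,-4\chi,3\chi)$ makes $3\chi$ blue, and $(2\chi,3\chi,-5\chi)$ makes $-5\chi$ red. Now $(\chi,4\chi,-5\chi)$ is monochromatic, which proves the claim.

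All the $\lambda_j$ have the same colour, say red. Put $s_j=\lambda_1+\dots+\lambda_j$ and let $r\ge2$ be the least index with $s_r=0$. If $j+1<r$ and $s_j$ is red, the triple $(s_j,\lambda_{j+1},-s_{j+1})$ makes $-s_{j+1}$ blue, so $s_{j+1}$ is red by the claim. By induction $s_{r-1}=-\lambda_r$ is red. This contradicts the claim for $\lambda_r$, and so (iii) fails.\qed

\begin{thebibliography}{9}
\bibitem{AV} A. Arsie and F. Valencia, Poisson and Jacobi structures on quadratic Lie algebras, arXiv:2611.15800 (2026).
\bibitem{BBM} I. Bajo, S. Benayadi and A. Medina, Symplectic structures on quadratic Lie algebras, {\it J. Algebra} {\bf 316} (2007), 174--188. Results are numbered as in arXiv:math/0603066.
\bibitem{Bor} M. Bordemann, Nondegenerate invariant bilinear forms on nonassociative algebras, {\it Acta Math. Univ. Comenianae} {\bf 66} (1997), 151--201.
\bibitem{Fis} M. Fischer, Metric symplectic Lie algebras, {\it J. Lie Theory} {\bf 29} (2019); arXiv:1609.03311.
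\bibitem{Jac} N. Jacobson, A note on automorphisms and derivations of Lie algebras, {\it Proc. Amer. Math. Soc.} {\bf 6} (1955), 281--283.
\bibitem{Kath} I. Kath, Nilpotent metric Lie algebras of small dimension, {\it J. Lie Theory} {\bf 17} (2007); arXiv:math/0505688.
\bibitem{KO} I. Kath and M. Olbrich, Metric Lie algebras and quadratic extensions, {\it Transform. Groups} {\bf 11} (2006); arXiv:math/0312243.
\bibitem{PU} G. Pinczon and R. Ushirobira, New applications of graded Lie algebras to Lie algebras, generalized Lie algebras and cohomology, {\it J. Lie Theory} {\bf 17} (2007), 633--667.
\bibitem{QSS} H.-G. Quebbemann, W. Scharlau and M. Schulte, Quadratic and Hermitian forms in additive and abelian categories, {\it J. Algebra} {\bf 59} (1979), 264--289.
\end{thebibliography}
\end{document}
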